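\documentclass[a4paper,11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ext}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\widetilde\gamma}
\newcommand{\bu}{\bar u}
\newcommand{\br}{\bar r}
\newcommand{\dif}{\mathrm d}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{When does a population with competition persist\\ in a varying environment?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kendall determined in 1948 when a linear birth and death process with time-dependent rates dies out. We solve this problem in the presence of competition, for the birth rate $b(t)n$ and the death rate $d(t)n+c(t)n^\rho$, $\rho>1$. The environment need not be periodic, stationary, monotone or slowly varying. We only require that, without competition, the survival probability of one individual stays away from $1$. We compute the extinction probability of the process started from infinity up to constant factors, uniformly over all such environments, as a deterministic series built from paths of least action. This gives a necessary and sufficient condition for almost sure extinction. We deduce an integral test of Kolmogorov type for growing carrying capacities, and the exact threshold for short phases of competition.
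\end{abstract}

\section{Introduction}

The aim of this paper is to decide whether a population regulated by competition can survive when its environment changes in an arbitrary way. The population size is a birth and death process $(X(t),t\ge0)$, whose birth and death rates at time $t$ in state $n$ are
\[
\lambda(t,n)=b(t)n,\qquad \mu(t,n)=d(t)n+c(t)n^\rho .
\]
Here $\rho>1$, and $b,d,c$ are nonnegative, locally bounded and piecewise continuous. The value $\rho=2$ gives the logistic model; other exponents are discussed in \cite{Sibly}. We write $\PP_{s,n}$ for the law of the process started from $n$ at time $s$, $\PP_n=\PP_{0,n}$, and $\Ext$ for the event that $X$ hits $0$. We set $\PP_\infty(\Ext)=\lim_{n}\PP_n(\Ext)$.

Two cases are classical. Constant rates are covered by the series of Karlin and McGregor \cite{KM}. When $c=0$, Kendall \cite{Kendall} showed that the progeny of one individual alive at time $t$ survives with probability
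\[
p(t)=\Big(1+\int_t^\infty d(s)\,e^{\int_t^s(d-b)}\,\dif s\Big)^{-1}.
\]
If $p(0)=0$, extinction is certain for every $c$. We assume throughout that
\begin{equation}\label{H}
p(0)>0\qquad\text{and}\qquad \sup_{t\ge0}p(t)\le p_*<1 .
\end{equation}
The second condition holds, for instance, when $\int_0^\infty d=\infty$ and $b$ is at most a constant multiple of $d$. Nothing is required of $c$.

Persistence in a varying environment is a stated motivation of the work of Bansaye, M\'el\'eard and Richard \cite{BMR,BMR2} on coming down from infinity. They prove in \cite[Proposition 6.1]{BMR} that phases of competition of durations at least of order $(\log i)^{-a}$, with $a<\rho-1$, force extinction. They also give an example of survival with $a>\rho-1$.

We obtain a criterion for all environments satisfying \eqref{H}. In Section \ref{sec:test} we cut time into generations and attach two deterministic numbers to the $k$-th one. The first is an explicit carrying capacity $K_k$. The second, $J_k$, is a one-dimensional integral of $e^{-A_k}$, where $A_k$ is the least action of a path which comes down from infinity, has a prescribed size in generation $k$, and then dies out. Our main result (Theorem \ref{main}) is that
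\[
\PP_n(\Ext)=1\quad\Longleftrightarrow\quad \liminf_{k\to\infty}K_k<\infty\ \text{ or }\ \sum_kJ_k=\infty .
\]
It follows from the estimate $\PP_\infty(\Ext)\asymp\min(1,\sum_kJ_k)$. This estimate holds once all the $K_k$ exceed a fixed constant, and its constants depend on the environment only through $p_*$.

To our knowledge, no necessary and sufficient condition was known for a model with competition in a general time-dependent environment. Kendall's theorem has been extended to general branching processes, see \cite{Kersting}. With density dependence, there are criteria for random environments under assumptions which are uniform over the states of the environment \cite{CT}, for a fixed carrying capacity \cite{JZ}, and for constant or Brownian environments, where the process is time homogeneous \cite{Lambert,LP}. Sharp asymptotics of the extinction time are known for constant rates \cite{CCM,Foxall}. Extinction risks in periodic or catastrophic environments have been computed from optimal paths by formal WKB arguments, mostly at logarithmic precision \cite{AKM1,AKM2,AM,Bacaer}. Small seasonal perturbations of a finite population are treated in \cite{Pollett}.

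The action and the Hamilton--Jacobi equation which we use are those of \cite{FW,AM}. The difficulty is that an exact test needs each extinction risk up to a bounded factor. Large deviations only give its logarithm. The usual Laplace method needs a nondegenerate optimal path, and an arbitrary environment may have many optimal paths, degenerate to any order. We avoid this assumption by working with Laplace transforms. We replace concave solutions of the Hamilton--Jacobi equation by sparse families of tangent lines, and we show that a bounded number of such replacements is enough.

Section \ref{sec:appl} makes the test explicit. Let $b>d>0$ be constant. For a nondecreasing carrying capacity $\mathcal K(t)$, extinction is certain if and only if $\int^\infty\sqrt{\mathcal K}\,e^{-V\mathcal K}\dif t=\infty$, with an explicit $V$. For well separated phases of logistic competition of durations $\eps_i$, it is certain if and only if
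\[
\sum_i\exp\Big(-\frac{\arccos^2\sqrt{d/b}}{\eps_i}\Big)=\infty .
\]
Two features of \cite{BMR} lie outside our setting: slowly varying corrections to $n^\rho$, and arbitrarily long periods of pure birth, which violate \eqref{H}.

Section \ref{sec:test} contains the statement of the theorem and some deterministic tools. Section \ref{sec:small} deals with populations far below the carrying capacity. The lower and upper bounds are proved in Sections \ref{sec:lower} and \ref{sec:upper}, the applications in Section \ref{sec:appl}, and two technical lemmas in the Appendix.

\section{The extinction test}\label{sec:test}

We extend the environment to $t<0$ by $b=1$, $d=1-p(0)$, $c=0$. Then $p$ is constant on $(-\infty,0]$, and $\lim_n\PP_{s,n}(\Ext)=\PP_\infty(\Ext)$ for all $s\le0$. Set
\[
\bu=-\log(1-p),\qquad \br=\frac p{1-p},\qquad \tau(t)=\int_0^tbp,\qquad \sigma(t)=\int_0^t(b+d)p .
\]
With $C_*=1/(1-p_*)$ we have $p\le\bu\le\br\le C_*p$. Differentiation gives $\dot p=p(d-b+bp)$ and $\dot\bu=d\br-bp$. Hence, writing $\Delta$ for increments over $[s,t]$,
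\begin{equation}\label{clock}
m(s,t):=e^{\int_s^t(b-d)}=\frac{p(s)}{p(t)}e^{\Delta\tau},\qquad
\Big|\int_s^td\br-\Delta\tau\Big|\le C_*,\qquad \Delta\tau\le\Delta\sigma\le2\Delta\tau+C_* .
\end{equation}
Since $1-p(t)=p(0)e^{\tau(t)}\int_t^\infty d(s)m(0,s)^{-1}\dif s$, Assumption \eqref{H} forces $\tau(\infty)=\infty$.

We measure the population by $N(t)=p(t)X(t)$. Without competition its mean grows like $e^{\tau(t)}$, and in general $e^{-\tau}N$ is a supermartingale. For $k\in\mathbb Z$, let $t_k=\inf\{t:\tau(t)\ge k\}$ and
\[
K_k=\Big(\int_{t_k}^{t_{k+1}}c\,p^{1-\rho}\Big)^{-1/(\rho-1)}\in(0,\infty],\qquad
\kappa_k=\min_j\big(\lceil K_j\rceil+|j-k|\big),\qquad \ell_k=\lceil\sqrt{\kappa_k}\,\rceil .
\]
Thus $K_k$ is the carrying capacity of generation $k$, in units of $N$, and $\kappa_k$ is a $1$-Lipschitz regularization of it. We put $\kappa(t)=\kappa_k$ on $[t_k,t_{k+1})$.

A \emph{path} is a positive Lipschitz function $\gamma$ on a compact interval, together with a bounded measurable control $u\ge0$, such that almost everywhere
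\begin{equation}\label{path}
\dot\gamma\ge\lambda(t,\gamma)e^{-u}-\mu(t,\gamma)e^{u}.
\end{equation}
It is \emph{exact} if equality holds. Its \emph{height} is $\tg=p\gamma$. Its \emph{action} is
\[
S=\int L\,\dif t,\qquad L=\lambda(t,\gamma)\psi(-u)+\mu(t,\gamma)\psi(u),\qquad \psi(u)=ue^u-e^u+1 .
\]
This is the usual large deviation cost, except that upward moves are free. Define
\[
A_k^x(y)=\inf\big\{S+\bu(t_{k+\ell_k})\gamma(t_{k+\ell_k})\big\},
\]
the infimum being over paths on $[t_{k-\ell_k},t_{k+\ell_k}]$ which start from $x$ and satisfy $\tg(t_k)=y$. The last term is Kendall's cost for the extinction of the remaining individuals. As upward moves are free, $A_k^x$ is nondecreasing in $x$. For a parameter $\theta\in(0,1)$, let
\[
A_k(y)=\lim_{x\to\infty}A_k^x(y),\qquad
J_k=\frac1{\sqrt{\kappa_k}}\int_{\theta^2\kappa_k}^{\theta\kappa_k}e^{-A_k(y)}\,\dif y .
\]
If $c=0$ almost everywhere, we set $J_k=0$ for all $k$.

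\begin{thm}\label{main}
Assume \eqref{H}. There is $\theta_0>0$, depending only on $\rho$ and $p_*$, such that the following holds for every $\theta\in(0,\theta_0]$.
\begin{enumerate}[\normalfont(i)]
\item For every $n\ge1$, $\PP_n(\Ext)=1$ if and only if $\liminf_{k\to\infty}K_k<\infty$ or $\sum_kJ_k=\infty$.
\item There are $K_*$ and $C$, depending only on $\rho,p_*,\theta$, such that if $\inf_kK_k\ge K_*$, then
\[
C^{-1}\min\Big(1,\sum_kJ_k\Big)\le\PP_\infty(\Ext)\le C\sum_kJ_k .
\]
\end{enumerate}
\end{thm}

If some $K_k$ is less than $K_*$, then $\PP_\infty(\Ext)$ is of order one, by \eqref{jensen} below. In the proof of the theorem, $C$ denotes constants which depend only on $\rho$, $p_*$ and auxiliary parameters already fixed. The threshold $K_*$ is chosen last.

Before the proof we collect some facts on paths. We write $r=e^u-1$ and $q=c\gamma^{\rho-1}$. Along an exact path, with $z=\tg^{1-\rho}$,
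\begin{equation}\label{bern}
\frac{\dif}{\dif t}\log\tg=bp-bre^{-u}-dr-qe^u,\qquad
\frac{\dot z}{\rho-1}=(-bp+bre^{-u}+dr)z+cp^{1-\rho}e^u .
\end{equation}
Let $F_{s,t}$ be the flow of exact paths with $u=0$, extended to $[0,\infty]$. Solving the linear equation for $z$ gives $p(t_{k+1})F_{t_k,t_{k+1}}(\infty)\le CK_k$. Since $\PP_{s,n}(\Ext)\ge e^{-\bu(s)n}$ and $\E_{s,n}X(t)\le F_{s,t}(n)$, Jensen's inequality yields
\begin{equation}\label{jensen}
\PP_{t_k,n}(\Ext)\ge e^{-CK_k}\qquad\text{for all }n .
\end{equation}
The same equation shows that an exact path on $[s,t]$ satisfies
\begin{equation}\label{floor}
\tg(t)\ge C^{-1}\min(\tg(s),\kappa)
\end{equation}
if $u\le\bu$, $\int_s^t(b+d)r\le1$, and $K_j\ge\kappa/2$ for the generations which meet $[s,t]$.

The Hamiltonian is $H(t,x,u)=\lambda(t,x)(e^{-u}-1)+\mu(t,x)(e^u-1)$. It is convex in $x$ when $u\ge0$. For every path and every $w\ge0$, a direct computation gives
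\begin{equation}\label{fenchel}
L+w\dot\gamma+H(t,\gamma,w)\ \ge\ \lambda e^{-w}\psi(w-u)+\mu e^{w}\psi(u-w)\ \ge\ 0,
\end{equation}
and the first inequality is an equality for exact paths. In particular, if $W_x\ge0$ and $W_t\ge H(t,x,W_x)$ along a path on $[s,t]$, then
\begin{equation}\label{verif}
S+W(t,\gamma(t))\ge W(s,\gamma(s)).
\end{equation}
Taking $W=\bu x$ shows that $J_k=0$ when there is no competition during $[t_{k-\ell_k},t_k]$, and so for $k\le0$.

Moreover, \emph{increasing the death rate does not increase the action}. Indeed, take a path for a rate $\widehat\mu\le\mu$, and let $u'$ be the least nonnegative control for which \eqref{path} holds. Either $u'=0$, or \eqref{path} is an equality and $L=-u'\dot\gamma-H\le-u'\dot\gamma-\widehat H\le\widehat L$.

A \emph{characteristic} is an exact path with $u>0$ and $\dot u=H_x(t,\gamma,u)$. Along it, the quantity $\phi=p/(1-e^{-u})-1$ satisfies
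\begin{equation}\label{adj}
-\dot\phi=-bp\,\phi+(\mu_x-d)(1+\phi).
\end{equation}
So, backward in time, $u$ stays positive and any bound $1-e^{-u}\le ap$ with $a\ge1$ is preserved. For a one-parameter family of characteristics, let $\Theta$ be the derivative of $\log\gamma$ with respect to the parameter, and let $-\omega\Theta$ be that of $\log r$. Differentiating $\dot\gamma/\gamma=be^{-u}-e^u\mu/\gamma$ and $\dot r/r=-b+\mu_xe^u$, we get
\begin{equation}\label{ric}
\begin{aligned}
\dot\Theta/\Theta&=(be^{-2u}+\mu/\gamma)\,r\omega-(\mu_x-\mu/\gamma)e^u,\\
-\dot\omega&=\gamma\mu_{xx}e^u-\big[\mu_xr+(\mu_x-\mu/\gamma)e^u\big]\omega+(be^{-2u}+\mu/\gamma)\,r\omega^2 .
\end{aligned}
\end{equation}
Equations \eqref{adj} and \eqref{ric} hold for any convex death rate which is $C^2$ on $(0,\infty)$. The inequality $\omega\ge0$ is preserved backward in time, and $\Theta$ cannot vanish while $\omega$ is bounded.

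\begin{lem}\label{tilt}
\begin{enumerate}[\normalfont(a)]
\item Let $G$ be $C^1$, with $0<1-e^{-G'}\le\frac{1+p_*}{2p_*}\,p(t)$. For every path on $[s,t]$ there is a characteristic with the same starting point, with $u(t)=G'(\gamma(t))$ and $r\le Cp$, for which $S+G(\gamma(t))$ is not larger.
\item Let $(\gamma,u)$ be a characteristic on $[s,t]$ with $\gamma(s)=n$. Let $\Q$ be the law of the process started from $(s,n)$ with rates $\lambda e^{-u}$ and $\mu e^u$. Then, on $[s,t]$,
\[
\frac{\dif\PP_{s,n}}{\dif\Q}\ge\exp\big(-S+u(t)(X(t)-\gamma(t))\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Regard $u$ and the difference of the two sides of \eqref{path} as controls with values in $[0,U]$, where $U$ is large enough to include the given path. By \eqref{fenchel} the epigraph of the cost, as a function of the velocity, is convex. Filippov's theorem therefore gives a minimizer. The endpoint is free, so Pontryagin's principle holds in normal form; see \cite{Cesari} for both results. The adjoint $w$ ends at $G'(\gamma(t))$. As long as $0<w<U$, \eqref{fenchel} shows that the minimizer is exact with $u=w$, and then $\dot w=H_x(t,\gamma,w)$. By \eqref{adj}, $0<1-e^{-w}\le\frac{1+p_*}{2p_*}p$. Hence $w$ stays in $(0,U)$ if $U$ is large.

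(b) The logarithm of the density is $u(t)X(t)-u(s)n+\int(H(\cdot,X,u)-\dot uX)$. Since $H$ is convex in $x$ and $\dot u=H_x(\cdot,\gamma,u)$, the integrand is at least $H(\cdot,\gamma,u)-\dot u\gamma$. It remains to integrate $S=\int(-u\dot\gamma-H)$ by parts.
\end{proof}

\section{Populations below the carrying capacity}\label{sec:small}

When $N$ is a small fraction of $\kappa$, one smooth function describes the cost of dying out directly. The constants below do not depend on the horizon $T$.

\begin{prop}\label{small}
There is $\alpha\in(0,1/2)$ with the following property. On any time interval which ends at $T$ and on which $\kappa(\cdot)\ge2$, there is a function $\Phi(t,x)$, concave and $C^1$ in $x\ge0$, with $\Phi(t,0)=0$ and $p/2\le\Phi_x\le\bu$, such that:
\begin{enumerate}[\normalfont(a)]
\item From each $(s,x)$, $x>0$, starts a path on $[s,T]$, called the \emph{descent}, with $S\le\Phi(s,x)$ and
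\[
e^{-C(\Delta\tau+1)}\le\frac{\tg(t)}{\tg(s)}\le Ce^{-\Delta\tau/2},\qquad \frac{\partial\tg(t)}{\partial\tg(s)}\ge e^{-C(\Delta\tau+1)} .
\]
\item Every path on $[s,t]$ satisfies $S+\bu(t)\gamma(t)\ge\min\{\Phi(s,\gamma(s)),\frac\alpha2\min_{[s,t]}\kappa\}$.
\item $\PP_{s,n}\big(X(T)=0\text{ and }N\le\alpha\kappa\text{ on }[s,T]\big)\le2e^{-\Phi(s,n)}$.
\item $\PP_{s,n}\big(N(t)\le CN(s)e^{-(\tau(t)-\tau(s))/2}\text{ for all }t\in[s,T]\big)\ge\frac12e^{-\Phi(s,n)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a convex function $f(z)\le z^\rho$, of class $C^2$ on $(0,\infty)$, equal to $z^\rho$ on $[0,1]$ and affine on $[2,\infty)$. Put $x_1=\alpha\kappa/p$ and $g=cx_1^\rho f(x/x_1)$. The death rate $\widehat\mu=dx+g$ is at most $\mu$, and equals $\mu$ when $px\le\alpha\kappa$. Let $q_1=cx_1^{\rho-1}$, $\nu=\min(1,\rho-1)$ and $\chi(t,x)=\min(1,(x/x_1)^\nu)$. Then
\[
g/x\le g_x\le Cq_1,\qquad xg_{xx}\le Cq_1\chi,\qquad \int_{t_j}^{t_{j+1}}q_1\le\delta:=(2\alpha)^{\rho-1}.
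\]
In this proof $C$ does not depend on $\delta$, which we take small.

Consider the characteristics for $\widehat\mu$ with $u(T)=\bu(T)$. By \eqref{adj}, $0\le\phi\le C\delta$, so $\bu-C\delta p\le u\le\bu$. Consequently
\begin{equation}\label{decay}
-C(\dot\sigma+q_1)\le\frac{\dif}{\dif t}\log(\br\gamma)=-b(1-e^{-u})+d(e^{\bu}-e^u)-e^ug/\gamma\le-bp+C\delta\dot\sigma .
\end{equation}
With \eqref{clock}, this gives the first two bounds of (a). Since $\kappa(s)\le(2+\Delta\tau)\kappa(t)$, it also gives $\chi(t,\gamma(t))\le C\chi(s,\gamma(s))$ for $t\ge s$. As long as $\omega\le\sqrt\delta$, \eqref{ric} yields
\[
-\dot\omega\le Cq_1\chi-\big(dr-C\sqrt\delta(\dot\sigma+q_1)\big)\omega .
\]
By \eqref{clock}, the integral of the last bracket over any interval is at least $\Delta\tau/2-C$. As $\omega(T)=0$, we get $0\le\omega\le C\delta\chi<\sqrt\delta$ at all times.

The characteristics therefore foliate $\{x>0\}$. They define a solution of $\Phi_t=\widehat H(t,x,\Phi_x)$ with $\Phi(T,x)=\bu(T)x$, and
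\[
\bu-C\delta p\le\Phi_x\le\bu,\qquad 0\le-\Phi_{xx}\le C\delta\chi p/x .
\]
We take them as descents. The bound on the derivative in (a) comes from \eqref{ric}, and the bound on $S$ from $\widehat\mu\le\mu$.

Where $\Phi<\frac\alpha2\min\kappa$, we have $\widehat H=H$. Apply \eqref{verif} from the last time at which $\Phi(\cdot,\gamma)\ge\frac\alpha2\min\kappa$, or from $s$ if there is no such time. This gives (b).

Let $\widehat\PP$ be the law of the process with death rate $\widehat\mu$. This process dominates $X$, and coincides with it until $N$ exceeds $\alpha\kappa$. Put $u^\pm=\pm(\Phi(t,n\pm1)-\Phi(t,n))$, and let $\Q$ have rates $\lambda e^{-u^+}$ and $\widehat\mu e^{u^-}$. Then
\[
\frac{\dif\widehat\PP_{s,n}}{\dif\Q}=\exp\Big(\Phi(T,X(T))-\Phi(s,n)+\int_s^TU(t,X(t))\,\dif t\Big),
\]
where $U=\lambda(e^{-u^+}-e^{-\Phi_x})+\widehat\mu(e^{u^-}-e^{\Phi_x})$. Taylor's formula with integral remainder gives $0\le U\le C\delta(\dot\sigma+q_1)\chi$, including at $n=1$.

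The upper bound in \eqref{decay} applies to the drift of $\br X$ under $\Q$. So $\br Xe^{\tau-C\delta\sigma}$ is a $\Q$-supermartingale. Its maximal inequality and $U\ge0$ give (d). Together with Jensen's inequality, it also shows that $\E_\Q\int U\mathbf 1_{\{N\le\alpha\kappa\}}\le C\delta\le1/2$ from every starting point, if we first wait until $N\le\alpha\kappa$. Khasminskii's lemma \cite{Khas} states that a nonnegative additive functional whose mean is at most $1/2$ from every starting point has exponential moment at most $2$. This proves (c).
\end{proof}

From now on $\theta$ is so small that $C_*\theta\le\alpha/4$. By (b), for large $\kappa_k$ and $y\le\theta\kappa_k$,
\begin{equation}\label{future}
\text{the cost paid after time $t_k$ in $A_k^x(y)$ is at least }\Phi(t_k,y/p(t_k))\ge y/2 .
\end{equation}

\begin{lem}\label{rough}
If $\kappa_k$ is large, $J_k\le\sqrt{\kappa_k}\,e^{-\theta^2\kappa_k/2}$. Furthermore there is $M\ge2$, independent of $\theta$, with the following property. Let $J'_k$ be the contribution to $J_k$ of those $y$ for which $A_k(y)\le M\kappa_k$. If $\inf K_k\ge K_*$, then
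\[
\sum_ke^{-M\kappa_k/2}+\sum_kJ_k\le C\sum_kJ'_k .
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{future}. Call $j$ a bottleneck if $\kappa_j=\lceil K_j\rceil$. Given such a $j$, let $k=j+j_0$, where $j_0$ is a large constant depending on $\theta$. Use $u=0$ until $t_{j+1}$, when $\tg\le CK_j$, and then $u=\bu$. Under this control $\frac{\dif}{\dif t}\log(\br\gamma)=-bp-qe^{\bu}$, so the action is at most $C\int(\dot\sigma+q)\tg\le CK_j$. At time $t_k$ the height is below $\theta^2\kappa_k$. We raise it for free to any $y\in[\theta^2\kappa_k,\theta\kappa_k]$ and continue with $u=\bu$.

Thus $A_k(y)\le M\kappa_j/2$, with $M$ independent of $\theta$, and $J'_k\ge C^{-1}e^{-M\kappa_j/2}$. Every $\kappa_i$ equals $\kappa_j+|i-j|$ for some bottleneck $j$, so $\sum_ie^{-M\kappa_i/2}\le C\sum_kJ'_k$. Finally, $J_k-J'_k\le e^{-M\kappa_k/2}$.
\end{proof}

\section{Lower bound on the extinction probability}\label{sec:lower}

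Until the proof of Theorem \ref{main}(ii) is complete, we assume $\inf K_k\ge K_*$. Note that $\kappa_j/\kappa_k$ is then close to $1$ whenever $|j-k|\le10\ell_k$.

\begin{prop}\label{block}
Let $i\in\mathbb Z$, $\kappa=\kappa_i$ and $\ell=\ell_i$. For every $n\ge1$,
\[
\Pi:=\PP_{t_{i-2\ell},n}\big(X(t_{i+3\ell+1})=0\big)\ge C^{-1}\sum_{i\le k<i+\ell}J'_k .
\]
\end{prop}

We first bound the fluctuations around a characteristic which does not come close to $0$.

\begin{lem}\label{fluct}
In Lemma \ref{tilt}(b), suppose that $\Delta\tau\le3\ell$, $r\le Cp$, $S\le3M\kappa$, $\tg(t)\le\kappa$, and $\tg\ge\theta^3\kappa$ on $[s,t]$. Then $\Q(|N(t)-\tg(t)|\le C\sqrt\kappa)\ge1/2$.
\end{lem}

\begin{proof}
Since $L\ge C^{-1}(b+d)\gamma r^2$, we have $\int(b+d)r^2/p\le C$. By the Cauchy--Schwarz inequality, $\int_v^t(b+d)r\le C(\sigma(t)-\sigma(v))^{1/2}$. Then \eqref{bern} gives
\begin{equation}\label{contract}
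\int_v^tqe^u\ge\tfrac12(\tau(t)-\tau(v))-C\qquad(s\le v\le t).
\end{equation}
Under $\Q$, the ratio $\xi=X/\gamma$ has drift $qe^u\xi(1-\xi^{\rho-1})$. Until $\xi$ leaves $[1/2,2]$, the drift of $(\xi-1)^2$ is therefore at most
\[
-C_0^{-1}qe^u(\xi-1)^2+C(\dot\sigma+q)/\tg
\]
for some constant $C_0$. By \eqref{bern}, $\frac{\dif}{\dif t}(1/\tg)\ge(q-bp)/\tg$, so the integral of the last term is at most $C\ell/\kappa$. Hence $\xi$ leaves $[1/2,2]$ with probability at most $C\ell/\kappa\le1/4$. Using the integrating factor $w(v)=\exp(-C_0^{-1}\int_v^tqe^u)$ and \eqref{contract},
\[
\E_\Q\big[(\xi(t)-1)^2;\ \text{no exit}\big]\le\frac C\kappa\int_s^tw\,(\dot\sigma+q)\le\frac C\kappa .
\]
Chebyshev's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Let $s=t_{i-2\ell}$, and define $\Phi$ with the horizon $T=t_{i+3\ell}$. Let $I_t(x)$ be the least action from $(s,n)$ to $(t,x)$, and
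\[
a=\inf\{I_t(x)+\Phi(t,x):\ s\le t\le t_{i+\ell},\ x>0\}.
\]
Let $i\le k<i+\ell$ and $y\le\theta\kappa_k$. Since upward moves are free, \eqref{future} gives $A_k(y)\ge I_{t_k}(x)+\Phi(t_k,x)$ for $x=y/p(t_k)$. We may thus suppose $a\le2M\kappa$, since otherwise all the $J'_k$ of the block vanish.

By Kendall's formula \cite{Kendall}, an individual alive at $t_j$ has descendants at $t_{j+1}$ with probability at most $(\int_{t_j}^{t_{j+1}}b/m(t_j,\cdot))^{-1}\le2p(t_j)$. So, on $\{N(T)\le1/4\}$, extinction occurs within the next generation with probability at least $1/2$. If $t\le t_{i+\ell}$ and $N(t)\le\kappa^2$, the decay in Proposition \ref{small}(d) implies $N(T)\le1/4$. This decay and extinction by time $t_{i+3\ell+1}$ then occur together with conditional probability at least $\frac14e^{-\Phi(t,X(t))}$. We draw two consequences.

First, Lemma \ref{tilt} with $G=\Phi(t,\cdot)$ and the concavity of $\Phi$ give $\E e^{-\Phi(t,X(t))}\ge e^{-a-1}$ for a suitable $t$. The event $N(t)>\kappa^2$ contributes at most $e^{-\kappa^2/2}$. Hence
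\begin{equation}\label{low1}
\Pi\ge C^{-1}e^{-a}.
\end{equation}
Second, let $B_k=\{\theta^2\kappa/2\le N(t_k)\le\kappa\}$. The event ``$B_k$ occurs and is followed by the decay in (d)'' can hold for at most $C$ values of $k$. Hence
\begin{equation}\label{low2}
\Pi\ge C^{-1}\sum_{i\le k<i+\ell}\E\big[e^{-\Phi(t_k,X(t_k))};B_k\big].
\end{equation}

Now fix $k$ and a point $y$ which contributes to $J'_k$. As in Ekeland's variational principle \cite{Ekeland}, we replace the constraint at time $t_k$ by a penalty of small slope,
\[
\pi(x)=\big(1+(p(t_k)x-y)^2/\kappa\big)^{1/2}.
\]
Lemma \ref{tilt}(a) provides a characteristic from $(s,n)$ to some $(t_k,x)$ with
\[
u(t_k)=\Phi_x(t_k,x)+\pi'(x),\qquad S+\Phi(t_k,x)+\pi(x)\le A_k(y)+2 .
\]
Call $y$ bad if $|p(t_k)x-y|>\theta^2\kappa/4$, or if $\tg<\theta^3\kappa$ at some time. In the first case, $A_k(y)+2\ge a+\theta^2\sqrt\kappa/4$. If only the second case holds, then $S\ge a-C_*\theta^3\kappa$ and $\Phi(t_k,x)\ge\theta^2\kappa/4$. So, for $\theta$ small, the bad points contribute at most $C\ell\sqrt\kappa\,e^{-a-\sqrt\kappa/C}\le Ce^{-a}$ to the sum of the $J'_k$. They are accounted for by \eqref{low1}.

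If $y$ is not bad, Lemma \ref{fluct} applies. The event $|N(t_k)-p(t_k)x|\le C\sqrt\kappa$ is contained in $B_k$. On it we have $|\pi'(x)(X(t_k)-x)|\le C$ and $|N(t_k)-y|/\sqrt\kappa\le\pi(x)+C$. By Lemma \ref{tilt}(b) and concavity,
\[
\E\big[e^{-\Phi(t_k,X(t_k))-|N(t_k)-y|/\sqrt\kappa};B_k\big]\ge C^{-1}e^{-S-\Phi(t_k,x)-\pi(x)}\ge C^{-1}e^{-A_k(y)} .
\]
We integrate against $\dif y/\sqrt\kappa$, sum over $k$, and use \eqref{low2}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}(ii)]
Cut $\{0,1,\dots\}$ into consecutive blocks $[i,i+\ell_i)$, and sort the blocks by their rank modulo $6$. Within one class, the time intervals used in Proposition \ref{block} are disjoint. Apply the Markov property along the class which carries the largest share of $\sum J'_k$. This gives $1-\PP_\infty(\Ext)\le\exp(-C^{-1}\sum J'_k)$, and Lemma \ref{rough} concludes.
\end{proof}

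\section{Upper bound and proof of the test}\label{sec:upper}

We need two lemmas, which are proved in the Appendix. Fix $1<\rho_1<\rho_2<\rho$. For an increasing $C^2$ function $G$, put $\omega_G(x)=-x\frac{\dif}{\dif x}\log(e^{G'(x)}-1)$. Thus $\omega_G\ge0$ means that $G$ is concave. Given $h_0>0$, call a characteristic \emph{weak} if $\int(b+d)r\le h_0$.

\begin{lem}\label{smooth}
There is $h_0\in(0,1)$ such that the following holds.
\begin{enumerate}[\normalfont(a)]
\item A weak characteristic on $[s,t]$ which starts from $x$ satisfies, for $0\le\varrho\le\rho_2$,
\begin{equation}\label{D}
\frac{r(s)}{p(s)}\le\frac{r(t)}{p(t)}\,e^{-(\varrho-1)\Delta\tau}\Big(\frac{p(t)F_{s,t}(x)}{p(s)x}\Big)^{\varrho}.
\end{equation}
\item Let $0<G'\le\bu(t)$ and $0\le\omega_G\le\rho+\sqrt{h_0}$, and consider the characteristics with $u(t)=G'(\gamma(t))$. Let $\underline x\ge0$ and $\widehat r$ be piecewise continuous on $[s,t]$, with $\int_s^t(b+d)\widehat r\le h_0/2$. Suppose that, for every $v\in[s,t]$, each weak characteristic on $[v,t]$ with $\gamma(v)\ge\underline x(v)$ satisfies $r\le\widehat r$.

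Then exactly one weak characteristic starts from each $(v,x)$ with $x>0$ and $x\ge\underline x(v)$. The function $W(v,x)=S+G(\gamma(t))$ solves $W_v=H(v,x,W_x)$, with $W_x=u(v)$ and $0\le\omega_W\le\rho+1$. If $G$ is linear, then $\omega_W\le\rho+\sqrt{h_0}$. Finally, for $n\ge\underline x(s)$,
\begin{equation}\label{lap}
\E_{s,n}\big[e^{-G(X(t))};\ X\ge\underline x\text{ on }[s,t]\big]\le Ce^{-W(s,n)} .
\end{equation}
\end{enumerate}
\end{lem}

Set $h=h_0/(2C_*)$. If $\Delta\sigma\le h$, part (b) applies with $\underline x=0$ and $\widehat r=\br$ to every $G(x)=ux$ with $0<u\le\bu(t)$. We call such an interval a \emph{step}.

\begin{lem}\label{tangent}
Let $W$ be concave and $C^1$ on $[0,\infty)$, let $n_0\in\mathbb N$, and let $\Gamma\subset(0,\infty)$ be finite. There is a finite family $(l_i)$ of tangent lines to $W$ such that
\[
\sum_ie^{-l_i}\le(C+|\Gamma|)\,e^{-W}\quad\text{on }[0,\infty),
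\]
with $C$ absolute, and such that for each integer $n\le n_0$ one of them satisfies $l_i(n)\le W(n)+1$. This line can be chosen tangent at a point which is not smaller than any element of $\Gamma\cap[0,n]$.
\end{lem}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
Let $\beta>0$ be small, and let $\theta$ be small enough in terms of $\rho,p_*,\beta$. Let $\kappa=\kappa_k$, $\ell=\ell_k$, $s=t_{k-\lceil\ell/2\rceil}$, $t_*=t_{k+3}$, and
\[
E_k=\{N\ge\beta\kappa\text{ on }[s,t_k],\ N\le\kappa\text{ on }[t_{k+1},t_*]\}.
\]
Then, for every $n$ and every horizon $T\ge t_{k+2\ell}$,
\[
\E_{s,n}\big[e^{-\Phi(t_*,X(t_*))};E_k\big]\le C\sum_{k\le j\le k+C}J_j+e^{-M\kappa}.
\]
\end{prop}

\begin{proof}
We may assume $p(s)n\ge\beta\kappa$. Let $\bar x(t)=F_{s,t}(\infty)$ be the deterministic solution coming down from infinity, and let $D=p\bar x/\kappa\in(0,\infty]$. By \eqref{bern}, $e^{-\tau}D$ is nonincreasing, and $D\ge1/C\ge\beta$ on $[s,t_*]$.

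Let $R$ be a large integer. Let $s_0$ be the last time in $[t_{k-R},t_*]$ at which $D\ge R$, or $s_0=t_{k-R}$ if there is none. Choose a subdivision $(s_j)_{j_-\le j\le j_+}$ of $[s,t_*]$ through $s_0$, made of steps with $\Delta\sigma=h$, except that the first and the last may be shorter. We write $X_j,p_j,\tau_j,D_j$ for values at time $s_j$, and $F_j=F_{s_j,s_{j+1}}$. Fix $\eps>0$ such that
\[
\rho_2(1-2\eps)>\rho_1,\qquad (2\rho+1)\eps\le(\rho_2-1)/2,
\]
and put $\eps'=\eps h/2$. By \eqref{clock}, $\eps'(j-i)\le\eps(\tau_j-\tau_i)+C$ for $i<j$. In Parts 1 to 3 the constants do not depend on $R$.

\medskip\noindent\emph{Part 1: a typical event.}
Let $X'_j=\max(X_j,\beta\kappa/p_j)$ and $\zeta_j=\log^+(F_j(X_j)/X'_{j+1})$. On one step, take $G(x)=\eta p_{j+1}x$ with $0<\eta\le1$. By \eqref{D} with $\varrho=0$, we have $r\le C\eta p$. By \eqref{bern}, the characteristic from $x$ then ends above $e^{-C\eta}F_j(x)$, so $W(s_j,x)\ge\eta p_{j+1}e^{-C\eta}F_j(x)$. For $z>0$, use \eqref{lap} and Markov's inequality, with $\eta$ a small multiple of $\min(z,1)$:
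\[
\PP\big(X_{j+1}\le e^{-z}F_j(X_j)\mid X_j\big)\le C\exp\big(-p_{j+1}F_j(X_j)\min(z,1)^2/C\big).
\]
The inequality $\zeta_j\ge z$ requires $p_{j+1}F_j(X_j)\ge e^z\beta\kappa$. Therefore $\PP(\zeta_j\ge z\mid X_j)\le Ce^{-\kappa z^2/C}$, and $\E[e^{\kappa\zeta_j^2/C}\mid X_j]\le C$.

If a sum of $e$ consecutive $\zeta_j$ exceeds $\eps'e+C_1$, the sum of their squares exceeds $\eps'^2e+2\eps'C_1$. For $C_1$ and $\kappa$ large, this has probability at most $2^{-e}\exp(-2M\kappa)$. There are at most $C\ell$ steps. So there is an event $\mathcal G$, of probability at least $1-e^{-M\kappa}$, on which
\begin{equation}\label{typ}
\zeta_i+\dots+\zeta_{j-1}\le\eps(\tau_j-\tau_i)+C\qquad\text{for all }i<j .
\end{equation}

\medskip\noindent\emph{Part 2: the population is large when $D$ is large.}
We work on $E_k\cap\mathcal G$, which we may suppose nonempty. Let $j^*$ be the first index with $s_j\ge t_k$ and $p_jX_j\le\kappa$. Then $s_{j^*}\le t_{k+2}$, and $X'_j=X_j$ for $j<j^*$. Put $z_j=(p_jX'_j/\kappa)^{1-\rho}$. By \eqref{bern}, there are numbers $0\le g_i\le C$ such that
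\[
D_j^{1-\rho}=\sum_{i<j}g_ie^{-(\rho-1)(\tau_j-\tau_{i+1})},\qquad
z_{j+1}\le e^{(\rho-1)\zeta_j}\big(e^{-(\rho-1)(\tau_{j+1}-\tau_j)}z_j+g_j\big)\quad(j<j^*).
\]
The identity and the bound $g_i\le C$ give $g_i\le C\big(D_j^{1-\rho}e^{(\rho-1)(\tau_j-\tau_{i+1})}\big)^{1-2\eps}$. Iterating the inequality and using \eqref{typ}, we obtain for $j\le j^*$
\[
z_j\le Ce^{-(\rho-1)(1-\eps)(\tau_j-\tau(s))}+CD_j^{(1-\rho)(1-2\eps)}.
\]
Hence, for $\kappa$ large,
\begin{equation}\label{high}
p_jX'_j\ge C^{-1}\kappa\min(D_j,R)^{1-2\eps}\qquad\text{if }j\le j^*\text{ and }s_j\ge t_{k-R}.
\end{equation}
For $R$ large this forces $D_{j^*}\le C$, and thus $D<R$ on $[s_{j^*},t_*]$. Consequently $j^*>0$, $s_0<t_{k+2}$, $\sigma(s_1)-\sigma(s_0)=h$, and $D\le R$ on $[s_0,t_*]$.

\medskip\noindent\emph{Part 3: the slopes become small backward in time.}
For $0\le j<j_+$ and $0<u\le\bu(s_{j+1})$, let $W_j^u$ be the function $W(s_j,\cdot)$ given by Lemma \ref{smooth} on the step $[s_j,s_{j+1}]$, for $G(x)=ux$. We restrict attention to $X_1,\dots,X_{j_+}\le n_0$, and let $n_0\to\infty$ at the end of Part 5.

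Apply Lemma \ref{tangent} to $W_j^u$. For $\Gamma$, take a grid of $[\beta\kappa/p_j,\bar x(s_j)]$ which contains both ends, has successive ratios at most $e^{\eps'}$, and has $O(\log R)$ points. Let $v_j(u,n')$ be the slope of the line assigned to the integer $n'$. Given a last slope, define the earlier ones by
\begin{equation}\label{slopes}
u_j=v_j(u_{j+1},X_j)\quad(j\ge1),\qquad u_0=(W_0^{u_1})'(X_0).
\end{equation}
Put $\eta_j=(e^{u_j}-1)/p_j$ and $Y_j=p_j\min(X'_j,\bar x(s_j))$. For $0\le j<j^*$ we have $p_{j+1}F_j(Y_j/p_j)\le e^{\zeta_j}Y_{j+1}$. The point of tangency is at least $e^{-\eps'}Y_j/p_j$, and $0\le\omega_W\le\rho+1$. So \eqref{D} yields
\[
\eta_jY_j^{\rho_2}\le\eta_{j+1}Y_{j+1}^{\rho_2}\exp\big((\rho+1)\eps'+\rho_2\zeta_j-(\rho_2-1)(\tau_{j+1}-\tau_j)\big).
\]
We multiply these inequalities, and use $\eta_{j^*}\le C_*$, $Y_{j^*}\le\kappa$, \eqref{typ} and \eqref{high}. This gives
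\[
\eta_0D_0^{\rho_1}\le CD_0^{\rho_1-\rho_2(1-2\eps)}e^{-(\rho_2-1)(\tau_{j^*}-\tau_0)/2}.
\]
Either $D_0=R$ or $\tau_{j^*}-\tau_0\ge R$. Let $\delta_0$ be the constant of Part 4, which does not depend on $R$. We can now fix $R$ so that, on $E_k\cap\mathcal G$ and whatever the last slope $u_{j_+}$,
\begin{equation}\label{tiny}
\eta_0D_0^{\rho_1}\le\delta_0 .
\end{equation}

For $j\ge1$, let $\mathcal B_j(u)$ be the event that $N\ge\beta\kappa$ on $[s,\min(s_0,t_k)]$, that $X_1,\dots,X_{j-1}\le n_0$, and that \eqref{tiny} holds when \eqref{slopes} is started from $u_j=u$. This event is determined at time $s_{j-1}$. Fix any $x\ge n$, and let $I_j(y)$ be the least action from $(s,x)$ to $(s_j,y)$. We shall prove that, for $1\le j\le j_+$ and all $0<u\le\bu(s_j)$,
\begin{equation}\label{ind}
\E\big[e^{-uX_j};\mathcal B_j(u)\big]\le C\int_{\mathcal Y_j}e^{-I_j(y)-uy}\,\frac{p_j\,\dif y}{\sqrt\kappa},
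\qquad \mathcal Y_j=\Big[\frac{\kappa}{Cp_j},\bar x(s_j)\Big].
\end{equation}
Since $j_+$ is bounded in terms of $R$, the constant may grow with $j$.

\medskip\noindent\emph{Part 4: proof of \eqref{ind} for $j=1$.}
Write $W=W_0^u$. If \eqref{tiny} can hold at all, it means that $X_0\ge x^*$ for some $x^*$. Define $G$ to be $W$ on $[x^*,\infty)$. Below $x^*$, let $\omega_G$ be $\omega_W$ times a continuous cutoff which vanishes on $(0,x^*/2]$. Then $G\ge W$ and $e^{G'}-1\le2^{\rho+1}\delta_0p_0D_0^{-\rho_1}$.

We apply Lemma \ref{smooth}(b) to $G$ on the whole interval $[s,s_0]$, with $\underline x=\beta\kappa/p$ up to time $t_k$ and $\underline x=0$ afterwards. Consider a weak characteristic started above $\underline x$. At times $v\le t_k$ it satisfies $\tg\ge\kappa/C$, by \eqref{floor}. The ratio $F_{v,s_0}(y)/y$ is nonincreasing in $y$, so in \eqref{D} we may replace $\gamma(v)$ by $\min(\gamma(v),\bar x(v))$. With $\varrho=\rho_1$ we get
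\begin{equation}\label{memory}
\frac{r(v)}{p(v)}\le C\delta_0\,e^{-(\rho_1-1)(\tau_0-\tau(v))}\min\big(\tg(v)/\kappa,D(v)\big)^{-\rho_1}.
\end{equation}
At times $v>t_k$ we use \eqref{D} with $\varrho=0$, together with $\tau_0-\tau(v)\le2$. In both cases $r\le\widehat r:=C\delta_0\,p\,e^{-(\rho_1-1)(\tau_0-\tau)}$, with $C$ independent of $R$. We choose $\delta_0$ so that $\int(b+d)\widehat r\le h_0/2$.

Let $\widetilde W$ be the resulting function. Since $D(s)=\infty$, integrating \eqref{memory} over the starting point gives
\[
\widetilde W(s,x)-\widetilde W(s,n)\le C\kappa\,e^{-(\rho_1-1)(\ell/2-R)}\le1 .
\]
This is where the initial state is forgotten. The characteristic from $(s,x)$ ends at a point $x_0$ with $\kappa/(Cp_0)\le x_0\le\bar x(s_0)$. Two applications of \eqref{lap} now give
\begin{equation}\label{atom}
\E\big[e^{-uX_1};\mathcal B_1(u)\big]\le Ce^{-\widetilde W(s,x)}\le Ce^{-I_0(x_0)-W(x_0)} .
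\end{equation}

Let $W(v,\cdot)$, $s_0\le v\le s_1$, be the solution on the first step. For $0\le\delta\le\kappa^{-1/2}$, consider the exact path $\gamma_\delta$ from $(s_0,x_0)$ with the feedback control $W_x(v,\gamma_\delta)+\delta p(v)$. Its height stays in $[\kappa/C,R\kappa]$, so $\int q\le C$. By the case of equality in \eqref{fenchel},
\[
S+u\gamma_\delta(s_1)\le W(x_0)+C\delta^2\int p^2(\lambda+\mu)\le W(x_0)+C .
\]
In the differential equation for $\log\gamma_\delta$, the right side has derivative $O(\dot\sigma+q)$ in $\log\gamma_\delta$, and derivative at most $-\dot\sigma/C$ in $\delta$. Hence $\partial_\delta\log\gamma_\delta(s_1)\le-h/C$. The heights $p_1\gamma_\delta(s_1)$ therefore cover an interval of length $\sqrt\kappa/C$. With \eqref{atom}, this proves \eqref{ind} for $j=1$.

\medskip\noindent\emph{Part 5: induction.}
Let $(l_i)$ be the lines attached to $W_j^u$, and $l_i'$ their slopes. By \eqref{lap}, Lemma \ref{tangent} and \eqref{ind} at rank $j$,
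\[
\E\big[e^{-uX_{j+1}};\mathcal B_{j+1}(u)\big]
\le C\sum_i\E\big[e^{-l_i(X_j)};\mathcal B_j(l_i')\big]
\le C\int_{\mathcal Y_j}e^{-I_j(y)-W_j^u(y)}\,\frac{p_j\,\dif y}{\sqrt\kappa}.
\]
Let $y'$ be the end of the characteristic from $(s_j,y)$. Then $I_j(y)+W^u_j(y)\ge I_{j+1}(y')+uy'$, and $y'\in\mathcal Y_{j+1}$ by \eqref{floor}. By \eqref{ric}, $\partial\log y'/\partial\log y\ge\exp(-(\rho-1)\int qe^u)\ge1/C$. The change of variables $y\mapsto y'$ gives \eqref{ind} at rank $j+1$.

Apply Lemma \ref{tangent} once more, to $\Phi(t_*,\cdot)$, and use \eqref{tiny} and \eqref{ind}. Letting $n_0\to\infty$,
\begin{equation}\label{cross}
\E\big[e^{-\Phi(t_*,X(t_*))};E_k\cap\mathcal G\big]\le C\int_{\mathcal Y_{j_+}}e^{-I_{j_+}(y)-\Phi(t_*,y)}\,\frac{p(t_*)\,\dif y}{\sqrt\kappa}.
\end{equation}

\medskip\noindent\emph{Part 6: conclusion.}
So far no constant depends on $\theta$. Take $\theta$ so small that all heights in \eqref{cross} exceed $2\theta\kappa$. Follow the descent from $(t_*,y)$, and let $j$ be the first integer with $\tg(t_j)\le\theta\kappa_j$. By Proposition \ref{small}(a), we have $j\le k+C$ and, for small $\theta$, $\tg(t_j)\ge\theta^2\kappa_j$. The same statement gives $\partial\tg(t_j)/\partial\tg(t_*)\ge1/C$, and $\bu\gamma\le1$ at time $t_{j+\ell_j}$.

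Note that $t_{j-\ell_j}<s$. Given $x'$, take $x$ so large that $(s,x)$ can be reached for free from $(t_{j-\ell_j},x')$, for all these $j$. Concatenating the paths,
\[
A_j^{x'}(\tg(t_j))\le I_{j_+}(y)+\Phi(t_*,y)+1 .
\]
We change variables in \eqref{cross} and let $x'\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}(ii)]
Start the process from a large $n$, at a negative time earlier than all the $t_{k-\ell_k}$, $k\ge0$. On $\Ext$, let $\Lambda$ be the largest $k$ such that $N>\alpha\kappa_k$ somewhere in $[t_k,t_{k+1})$. Then $\PP(\Ext,\Lambda<0)\to0$ as $n\to\infty$. Let $\mathcal D_k$ be the event that $N<\beta\kappa_k$ somewhere in $[t_{k-\ell_k},t_k]$. Propositions \ref{small}(c) and \ref{key}, with $T\to\infty$, and Lemma \ref{rough} give
\begin{equation}\label{nodip}
\sum_{k\ge0}\PP(\Ext,\Lambda=k,\mathcal D_k^c)\le C\sum_kJ_k .
\end{equation}
It remains to show that, for a suitable $\beta$, the events $\Ext\cap\{\Lambda=k\}\cap\mathcal D_k$ carry at most half of $\PP(\Ext)$.

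Fix an integer $\kappa$. If $\beta$ is small, then from any state with $N\le\beta\kappa$ the process dies before $N$ reaches $\alpha\kappa$ with probability at least $\frac12e^{-C_*\beta\kappa}$. This is Proposition \ref{small}(d) with $T\to\infty$, since $N\to0$ implies $\Ext$ by L\'evy's zero--one law. The process dies only once. So the expected number of upcrossings of $[\beta\kappa,\alpha\kappa]$ by $N$ is at most $2e^{C_*\beta\kappa}\PP(\Ext)$.

Suppose that $\kappa_k=\kappa$ and that $\Ext\cap\{\Lambda=k\}\cap\mathcal D_k$ occurs. Then such an upcrossing ends in $[t_{k-\ell_k},t_{k+1}]$. It is followed by a downcrossing of $[\alpha\kappa/10,\alpha\kappa]$ which begins in $[t_k,t_{k+1}]$, after which the process dies while keeping $N(t)\le\alpha\kappa(t)$.

Since $e^{-\tau}N$ is a supermartingale, each downcrossing beginning in $[t_k,t_{k+1}]$ is followed by another such downcrossing with probability at most $e/10$. By Proposition \ref{small}(c), each one is followed by such a death with probability at most $Ce^{-\alpha\kappa/20}$. A given upcrossing serves at most $\sqrt\kappa+3$ values of $k$ with $\kappa_k=\kappa$. The strong Markov property gives
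\[
\sum_{k\ge0}\PP(\Ext,\Lambda=k,\mathcal D_k)\le C\,\PP(\Ext)\sum_{\kappa\ge K_*}\sqrt\kappa\,e^{(C_*\beta-\alpha/20)\kappa}\le\tfrac12\PP(\Ext),
\]
provided $C_*\beta\le\alpha/40$ and $K_*$ is large. We add \eqref{nodip} and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Put $P_i=\inf_n\PP_{t_i,n}(\Ext)$. If $\limsup P_i>0$, extinction is certain by L\'evy's zero--one law. If $P_i<1$ for some $i\ge1$, survival is possible from every $n\ge1$, because $X(t_i)$ is arbitrarily large with positive probability. By \eqref{jensen}, we may suppose $K_k\to\infty$.

Switch off the competition before $t_i$, and denote the new quantities by $\kappa^{(i)}_k$ and $J^{(i)}_k$. For large $i$, part (ii) shows that $P_i\asymp\min(1,\sum_kJ_k^{(i)})$. If $k-i\ge2\kappa_k$, then $\kappa_k^{(i)}=\kappa_k$ and $J_k^{(i)}=J_k$. For the other $k$, we have $\kappa_k^{(i)}\ge\max(|k-i|/2,\inf_{j\ge i}K_j)$. By Lemma \ref{rough}, these $k$ contribute $o(1)$ to $\sum_kJ_k^{(i)}$ as $i\to\infty$, and for fixed $i$ they contribute a finite amount to $\sum_kJ_k$. Hence $P_i\to0$ if $\sum J_k<\infty$, and otherwise $P_i\ge1/C$ for all large $i$.
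\end{proof}

\section{Applications}\label{sec:appl}

We say that the population \emph{persists} if $\PP_1(\Ext)<1$. Away from the critical regime, the capacities $K_k$ alone decide the question.

\begin{cor}
Under \eqref{H}, there is $C=C(\rho,p_*)$ such that extinction is certain if $\sum_ke^{-CK_k}=\infty$, and the population persists if $\sum_ke^{-K_k/C}<\infty$.

In particular, replace $c$ by $ac$. The population persists for some $a>0$ if and only if $\#\{k:K_k\le x\}\le e^{O(x)}$ as $x\to\infty$. It persists for all $a>0$ if and only if this number is at most $e^{o(x)}$.
\end{cor}

\begin{proof}
We may suppose $K_k\to\infty$. After switching off the competition on a bounded interval, we may also suppose $\inf K_k\ge K_*$. For each $\eta>0$, the series $\sum e^{-\eta\kappa_k}$ and $\sum e^{-\eta K_k}$ converge together. So the first assertion follows from Lemma \ref{rough} and Theorem \ref{main}. Replacing $c$ by $ac$ multiplies every $K_k$ by $a^{-1/(\rho-1)}$, which gives the second.
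\end{proof}

In the next two results $b>d>0$ are constant, so that $p=1-d/b$ and $\tau(t)=(b-d)t$ for $t\ge0$. The first is an analogue of Kolmogorov's test for Brownian motion \cite{Erdos}.

\begin{cor}\label{kolm}
Let $c=(b-d)\mathcal K^{1-\rho}$, where the carrying capacity $\mathcal K(t)>0$ is nondecreasing. Extinction is certain if and only if
\[
\int_0^\infty\sqrt{\mathcal K(t)}\,e^{-V\mathcal K(t)}\,\dif t=\infty,\qquad\text{where }V=\int_0^1\log\frac{b}{d+(b-d)z^{\rho-1}}\,\dif z .
\]
For example, if $V\mathcal K(t)=\log t+a\log\log t$ for large $t$, extinction is certain if and only if $a\le3/2$.
\end{cor}

\begin{proof}
We have $p\mathcal K(t_k)\le K_k\le p\mathcal K(t_{k+1})$, so we may suppose $\mathcal K\to\infty$. Let $\mathcal K^\pm=\mathcal K(t_{k\pm\ell_k})$, $f(x)=\sqrt x\,e^{-Vx}$, and
\[
W^\pm(x)=\int_0^x\log^+\frac b{d+(b-d)(z/\mathcal K^\pm)^{\rho-1}}\,\dif z\le\bu x .
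\]
On $[t_{k-\ell_k},t_{k+\ell_k}]$ we have $H(t,x,W^-_x)\le0$. By \eqref{verif}, $A_k\ge V\mathcal K^-$, and so $J_k\le Cf(\mathcal K^-)$.

If $\mathcal K^+\ge2M\kappa_k/V$, then $f(\mathcal K^+)\le e^{-M\kappa_k}$ for large $k$. Otherwise we build a path for the constant capacity $\mathcal K^+$, which has a smaller death rate. The zero control brings any $x$ below $\mathcal K^++1$ in time $O(\log\kappa_k)$. A control of order $1/\mathcal K^+$ then brings the path to $\mathcal K^+-1$ and holds it there, at total cost $O(1)$. The control $W^+_x$ takes it from there to any height $y\in[\theta^2\kappa_k,\theta\kappa_k]$ in time $O(\log\kappa_k)$, and then exponentially fast towards $0$, at cost at most $V\mathcal K^+$. Choosing the holding time suitably, we get $A_k(y)\le V\mathcal K^++C$. In both cases $f(\mathcal K^+)\le CJ_k+e^{-M\kappa_k}$.

Finally, $\ell_k$ is eventually nondecreasing, with isolated jumps of size one. Since $f(\mathcal K(t))$ is eventually monotone, both series $\sum_kf(\mathcal K(t_{k\pm\ell_k}))$ behave like the integral. Lemma \ref{rough} and Theorem \ref{main} conclude.
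\end{proof}

We now return to the short phases of competition studied in \cite{BMR}.

\begin{cor}\label{pulse}
Let $c=1$ on successive intervals $[a_i,a_i+\eps_i)$, and $c=0$ elsewhere. Put $n_i=\eps_i^{-1/(\rho-1)}$. Assume that $\eps_i\to0$ and $(a_{i+1}-a_i)/(n_i+n_{i+1})\to\infty$. Then extinction is certain if and only if $\sum_ie^{-w(\eps_i)}=\infty$, for a function $w$ which satisfies
\[
w(\eps)=(w_0+O(\eps))\,\eps^{-1/(\rho-1)},\qquad
w_0=(\rho-1)\Big(\int_{(b/d-1)^{-1/\rho}}^\infty\frac{\dif z}{1+z^\rho}\Big)^{\rho/(\rho-1)} .
\]
For $\rho\ge2$ the condition is therefore $\sum_ie^{-w_0n_i}=\infty$. For $\rho=2$, $w_0=\arccos^2\sqrt{d/b}$.
\end{cor}

\begin{proof}
If $J_k\ne0$, then $[t_{k-\ell_k},t_k]$ meets some phase $i$, and $\kappa_k\le Cn_i$. By the separation assumption, for large $i$ the value of $J_k$ is the same as if phase $i$ were the only one. The same argument applies to the nonzero terms of the environment with the single phase $i$.

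By Theorem \ref{main}(ii) in that environment, the sum of these $J_k$ is comparable to $\lim_n\E_{a_i,n}e^{-\bu X(a_i+\eps_i)}$. By Lemmas \ref{tilt}(b) and \ref{smooth}, this limit is comparable to $e^{-w(\eps_i)}$. Here $w(\eps)=W(0,\infty)$, where $W$ is the solution on a phase $[0,\eps]$ with final value $\bu x$.

Let $W^0$ and $H^0$ be the analogous objects with $b=d=0$ during the phase, which leaves $p$ unchanged. Characteristics of both problems satisfy $\gamma(t)\le Ct^{-1/(\rho-1)}$. By \eqref{D} with $\varrho=1$, both $xW_x$ and $xW^0_x$ are at most $C(\eps-t)^{-1/(\rho-1)}$. So $|H-H^0|\le C\eps^{-1/(\rho-1)}$ along either family, at either of the two slopes. Apply \eqref{fenchel} to the characteristics of each problem with the slope of the other. This gives $|W(0,x)-W^0(0,x)|\le C\eps^{1-1/(\rho-1)}$.

For $W^0$, the energy $E=\gamma^\rho r$ is conserved, $\dot\gamma=-(\gamma^\rho+E)$, and $\gamma(\eps)^\rho=E/\br$. As $x\to\infty$, the relation $\eps=\int_{\gamma(\eps)}^x\dif z/(z^\rho+E)$ gives $E\to\frac{w_0}{\rho-1}\eps^{-\rho/(\rho-1)}$. Now $\partial_\eps W^0(0,x)=-E$, and $W^0(0,\infty)$ is proportional to $\eps^{-1/(\rho-1)}$ by scaling. Hence $W^0(0,\infty)=w_0\eps^{-1/(\rho-1)}$.
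\end{proof}

Take for instance $\eps_i=a/(\log i)^{\rho-1}$, the exponent which is not decided in \cite{BMR}. Extinction is then certain for $a>w_0^{\rho-1}$, and the population persists for $a<w_0^{\rho-1}$.

The last two corollaries also show why $J_k$ has to be an integral. An attempt at extinction with least action $A$ has weight $\sqrt A\,e^{-A}$ in Corollary \ref{kolm}, and weight $e^{-A}$ in Corollary \ref{pulse}.

\appendix
\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{smooth}]
(a) We have $\dot r/r\ge d-b+\rho qe^u$, so $r(s)\le r(t)\,m(s,t)\exp(-\rho\int qe^u)$. Put $B=(\rho-1)x^{\rho-1}\int_s^tc\,m(s,\cdot)^{\rho-1}$, so that $F_{s,t}(x)=m(s,t)\,x\,(1+B)^{-1/(\rho-1)}$. Put $a=e^{-(\rho-1)h_0}$. Solving \eqref{bern} along a weak characteristic gives
\[
\exp\Big((\rho-1)\int_s^tqe^u\Big)\ge1+aB\ge(1+B)^a .
\]
With \eqref{clock}, this proves \eqref{D} as soon as $a\rho\ge\rho_2$.

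(b) By \eqref{adj}, $u\le\bu$. For our rates, \eqref{ric} becomes
\[
-\dot\omega=q(\omega-\rho)\big(r\omega-(\rho-1)e^u\big)+dr\,\omega(\omega-1)+bre^{-2u}\omega^2 .
\]
Since $\dot u\ge\rho qr-br$, a weak characteristic has $\int qr\le C_*+1$. As long as $\omega\le\rho+1$, Gronwall's lemma then gives $(\omega-\rho)^+\le C\big((\omega(t)-\rho)^++h_0\big)$, with $C$ independent of $h_0$. For small $h_0$, this proves both bounds on $\omega$. So, among weak characteristics, $\gamma$ increases locally with the endpoint $y=\gamma(t)$, and $r$ does not increase.

Let $O_v$ be the open set of those $y$ whose characteristic exists on $[v,t]$ with $\int_v^t(b+d)r<h_0$. This set is an interval. Indeed, let $y<y'$ belong to it, and follow the family indexed by $[y,y']$ backward from $t$. As long as the whole family is weak, it is ordered. Its sizes then lie between those of its two extreme members, and its values of $r$ are at most that for $y$. It thus extends to time $v$ within $O_v$.

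Suppose $O_v\ne\emptyset$. At its right end, $\gamma(v)\to\infty$. Otherwise $\dot\gamma\le b\gamma$ would give a limiting characteristic which still belongs to $O_v$. At its left end, either $\gamma(v)\to0$, or there is a limiting characteristic with $\int(b+d)r=h_0$. By hypothesis, the latter has $\gamma(v)<\underline x(v)$. So every positive $x\ge\underline x(v)$ is reached exactly once.

The characteristic through $(v,1+\sup\underline x)$ has $\int(b+d)r\le h_0/2$. It extends backward, with integral less than $h_0$, for a time which is bounded below uniformly in $v$. Hence $O_v\ne\emptyset$ for all $v\in[s,t]$. The method of characteristics now gives the stated properties of $W$.

To prove \eqref{lap}, fix an integer $n_1\ge\rho+1$ and consider $e^{-W(v,n+n_1)}$. Write $x=n+n_1$ and $r(x)=e^{W_x(v,x)}-1$. By concavity and $\omega_W\le\rho+1$,
\[
\mu(v,n)\big(e^{W(v,x)-W(v,x-1)}-1\big)\le\mu(v,n)\,r(x)\Big(\frac x{x-1}\Big)^{n_1}\le\mu(v,x)\,r(x),
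\]
because $(x/(x-1))^{n_1}\le x/n$ for $n\ge1$. In the same way,
\[
bn\big(1-e^{W(v,x)-W(v,x+1)}\big)\ge bn\,\frac{r(x)}{1+r(x)}\Big(1-\frac{\rho+1}x\Big)\ge bx\,\frac{r(x)}{1+r(x)}-Cb\,\widehat r .
\]
Since $W_v=H(v,x,W_x)$, the process $\exp(-W(v,X(v)+n_1)-C\int_s^vb\widehat r)$ is a supermartingale until $X$ falls below $\underline x$. Finally $\int b\widehat r\le1$, and the shift by $n_1$ changes $W$ by at most $C_*n_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tangent}]
To each tangent line $l$ at a point of $\{0,\dots,n_0\}$, attach the interval $\{l-W<1\}$. Extract a minimal family which covers $\{0,\dots,n_0\}$, and order it from left to right. The intervals of even rank are pairwise disjoint, and so are those of odd rank.

Consider one of these two subfamilies, with lines $l_1,l_2,\dots$ tangent at $y_1<y_2<\cdots$. The affine function $l_i-l_{i+1}$ is at most $-1$ at $y_i$ and at least $1$ at $y_{i+1}$. So, if exactly $j$ of the points $y_i$ lie to the left of $x$, then $l_i(x)\ge W(x)+|i-j|-1$ for all $i$. Summing over $i$ gives $\sum_ie^{-l_i}\le Ce^{-W}$.

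Now add the tangent lines at the points of $\Gamma$. Each contributes at most $e^{-W}$ to the sum. If the line chosen for $n$ is tangent to the left of $z=\max(\Gamma\cap[0,n])$, replace it by the tangent at $z$, which is not larger at $n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKM1} M. Assaf, A. Kamenev, B. Meerson. Population extinction in a time-modulated environment. \emph{Phys. Rev. E} 78 (2008), 041123.
\bibitem{AKM2} M. Assaf, A. Kamenev, B. Meerson. Population extinction risk in the aftermath of a catastrophic event. \emph{Phys. Rev. E} 79 (2009), 011127.
\bibitem{AM} M. Assaf, B. Meerson. WKB theory of large deviations in stochastic populations. \emph{J. Phys. A} 50 (2017), 263001.
\bibitem{Bacaer} N. Baca\"er. On the stochastic SIS epidemic model in a periodic environment. \emph{J. Math. Biol.} 71 (2015), 491--511.
\bibitem{BMR} V. Bansaye, S. M\'el\'eard, M. Richard. How do birth and death processes come down from infinity? arXiv:1310.7402.
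\bibitem{BMR2} V. Bansaye, S. M\'el\'eard, M. Richard. Speed of coming down from infinity for birth-and-death processes. \emph{Adv. Appl. Probab.} 48 (2016), 1183--1210.
\bibitem{Cesari} L. Cesari. \emph{Optimization---Theory and Applications}. Springer, 1983.
\bibitem{CCM} J.-R. Chazottes, P. Collet, S. M\'el\'eard. Sharp asymptotics for the quasi-stationary distribution of birth-and-death processes. \emph{Probab. Theory Related Fields} 164 (2016), 285--332.
\bibitem{CT} R. Cogburn, W. C. Torrez. Birth and death processes with random environments in continuous time. \emph{J. Appl. Probab.} 18 (1981), 19--30.
\bibitem{Ekeland} I. Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.} 47 (1974), 324--353.
\bibitem{Erdos} P. Erd\H os. On the law of the iterated logarithm. \emph{Ann. of Math.} 43 (1942), 419--436.
\bibitem{Foxall} E. Foxall. Extinction time of the logistic process. arXiv:1805.08339.
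\bibitem{FW} M. I. Freidlin, A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. 3rd ed., Springer, 2012.
\bibitem{JZ} P. Jagers, S. Zuyev. Populations in environments with a soft carrying capacity are eventually extinct. arXiv:2004.14332.
\bibitem{KM} S. Karlin, J. McGregor. The classification of birth and death processes. \emph{Trans. Amer. Math. Soc.} 86 (1957), 366--400.
\bibitem{Kendall} D. G. Kendall. On the generalized ``birth-and-death'' process. \emph{Ann. Math. Statist.} 19 (1948), 1--15.
\bibitem{Kersting} G. Kersting. A unifying approach to branching processes in a varying environment. \emph{J. Appl. Probab.} 57 (2020), 196--220.
\bibitem{Khas} R. Z. Khasminskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.} 4 (1959), 309--318.
\bibitem{Lambert} A. Lambert. The branching process with logistic growth. \emph{Ann. Appl. Probab.} 15 (2005), 1506--1535.
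\bibitem{LP} H. Leman, J. C. Pardo. Extinction time of logistic branching processes in a Brownian environment. arXiv:1906.01395.
\bibitem{Pollett} P. K. Pollett. Persistence rankings under two-season variation in a logistic metapopulation model. arXiv:2612.17948.
\bibitem{Sibly} R. M. Sibly, D. Barker, M. C. Denham, J. Hone, M. Pagel. On the regulation of populations of mammals, birds, fish, and insects. \emph{Science} 309 (2005), 607--610.
\end{thebibliography}

\end{document}
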